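\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\AS}{AS}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the absolute Gromov--Lawson\\ index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hochs and Wang computed the equivariant index of a Dirac operator that is invertible on a warped product end, as the sum of an Atiyah--Segal--Singer integral and a contribution from infinity. We prove their formula by applying the divergence theorem twice, once on each side of a hypersurface. The argument does not use the shape of the end, and works for every boundary condition that gives an odd, self-adjoint, invertible operator there. It also leads to short derivations of the equivariant relative index theorem and of the Donnelly--Atiyah--Patodi--Singer index theorem for invertible boundary operators.
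\end{abstract}

\tableofcontents

\section{Introduction}

Let $D$ be a Dirac operator on a graded Clifford module $S$ over a complete Riemannian manifold $M$. Suppose that, for some compact set $Z$ and some $b>0$,
\begin{equation}\label{eq inv}
\|Du\|_{L^2}\geq b\|u\|_{L^2}\qquad\text{for all } u\in\Gamma_c^\infty(S|_{M\setminus Z}).
\end{equation}
Then $D$ is Fredholm \cite{Anghel93,Gromov83}.

Two classical results describe its index. The relative index theorem of Gromov and Lawson \cite{Gromov83} says how the index changes when $M$ and $D$ are modified on a compact set. The Atiyah--Patodi--Singer (APS) index theorem \cite{APS1}, made equivariant by Donnelly \cite{Donnelly}, gives the index itself if $M\setminus Z$ is a cylinder.

Hochs and Wang \cite{HW21a} found a formula for the index when $M\setminus Z$ is a warped product, equivariantly for a compact group $G$, and applied it to cusps in \cite{HW23}. In coordinate-free terms, it says that for $g\in G$,
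\begin{equation}\label{eq intro}
\ind_G(D)(g)=\int_{\Omega^g}\AS_g(D)+\int_0^\infty\!\int_{\partial\Omega}\tr\bigl(g\lambda_s(g^{-1}y,y)c(\nu)\bigr)\,dy\,ds.
\end{equation}
In this formula,
\begin{itemize}
\item $\Omega$ is a compact, invariant neighbourhood of $Z$, and $c(\nu)$ is Clifford multiplication by its outward unit normal;
\item $\AS_g(D)$ is the Atiyah--Segal--Singer form on the fixed-point set $\Omega^g$;
\item $\lambda_s$ is the kernel of $Te^{-sT^2}$ on odd sections, where $T$ is the operator $D$ on $M\setminus Z$ with APS-type boundary conditions.
\end{itemize}

The proof in \cite{HW21a} extends the method of \cite{HWW}. Parametrices on $M\setminus Z$ and on a closed manifold are glued in two ways, and generalised traces of the remainders are compared. To estimate these, the APS heat operator is written in terms of Dirichlet heat operators and spectral projections, which are then controlled by Weyl's law. Finally, a smooth cutoff in the contribution from infinity is deformed to a sharp one.

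Our aim is to prove \eqref{eq intro} without these steps. The index is the integral over $M$ of the pointwise supertrace of $g\Pi$, where $\Pi$ is the projection onto $\ker(D)$. On $\Omega$, this function differs from the heat kernel supertrace by a divergence (Proposition \ref{prop inside}). Outside $\Omega$, it is itself the divergence of a vector field with no flux at infinity (Proposition \ref{prop outside}). The sum of the two resulting identities is \eqref{eq intro}. Besides standard regularity and operator theory, we use only the Fredholm property of $D$ and the local index theorem on closed manifolds, both of which are also used in \cite{HW21a}.

The argument applies to arbitrary ends and to more general boundary conditions; see Theorem \ref{thm general}. So the relative index theorem follows without a warped product assumption (Corollary \ref{cor GL}). On a cylinder, the $\eta$-invariant appears without any computation of the APS heat kernel (Corollary \ref{cor APS}).

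The individual tools are known. Writing the pointwise trace of a commutator as a divergence is the basis of Callias' index theorem \cite{Callias78}, and Melrose's proof of the APS theorem \cite{Melrose} rests on a related trace defect formula. Comparing Green operators on an end follows Gromov and Lawson's proof of their theorem in Section 4 of \cite{Gromov83}, and the use of cutoff functions with small gradients goes back to Gaffney \cite{Gaffney}. Another close result is Theorem 1.1 in \cite{CLWY20}. It is a formula with a smooth cutoff for delocalised traces of higher indices, on general ends, and its proof uses the method of \cite{HWW}.

\section{The main result}

We fix a complete Riemannian manifold $M$ of dimension $p$, a graded Hermitian vector bundle $S=S^+\oplus S^-\to M$, and a compact Lie group $G$ that acts on both and preserves all structure. We also fix $g\in G$. Kernels are taken with respect to the Riemannian density $dm$ unless stated otherwise, and an operator and its kernel are denoted by the same symbol.

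\subsection{Invertibility at infinity}\label{sec setting}

Let $c$ be a $G$-equivariant Clifford action of $TM\cong T^*M$ on $S$ by odd, skew-adjoint endomorphisms. Let $\nabla$ be a $G$-invariant, even, Hermitian Clifford connection, and let $D=c\circ\nabla$. Then $[D,f]=c(df)$ for smooth functions $f$. We write $D^\pm$ for the restrictions of $D$ to sections of $S^\pm$.

We assume that \eqref{eq inv} holds for a compact, $G$-invariant set $Z$, and put $C:=M\setminus Z$ and $S_C:=S|_C$. The operator $D$ is essentially self-adjoint on $\Gamma_c^\infty(S)$, by Theorem 1.17 in \cite{Gromov83}. So its closure, still denoted by $D$, has domain $\{u\in L^2(S); Du\in L^2(S)\}$. This closure is Fredholm, by Theorem 2.1 in \cite{Anghel93}: its kernel is finite-dimensional, and its nonzero spectrum is bounded away from zero. The number to be computed is
\[
\ind_G(D)(g):=\tr(g|_{\ker(D^+)})-\tr(g|_{\ker(D^-)}).
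\]
As in \cite{HW21a}, $\AS_g(D)$ is the Atiyah--Segal--Singer integrand on $M^g$. It enters only through the local index theorem \eqref{eq local}.

\subsection{The index theorem of Hochs and Wang}\label{sec HW}

In this subsection, suppose that $Z$ has a smooth boundary $N$, and that $C\cup N$ is equivariantly isometric to $N\times[0,\infty)$ with a metric $e^{2\varphi(x)}(g_N+dx^2)$. Suppose that $S$ is equivariantly identified with the pullback of $S|_N$ there, and that on $C$,
\begin{equation}\label{eq D on C}
D=\sigma\Bigl(f_1\frac{\partial}{\partial x}+f_2D_N+f_3\Bigr).
\end{equation}
Here $f_1,f_2,f_3\in C^\infty(0,\infty)$, the endomorphism $\sigma$ of $S|_N$ is odd and unitary, $D_N$ is an even Dirac operator on $S|_N$, and $\sigma$ and $D_N$ commute with $G$.

Let $D_N^+$ be the restriction of $D_N$ to even sections, and let $J\subset\spec(D_N^+)$. On $L^2(S^+|_N)$, let $P$ be the spectral projection of $D_N^+$ for $J$. Extend it to an orthogonal projection on $L^2(S|_N)$ by setting $P\sigma u:=\sigma Pu$ for even $u$. Let $W^k_D(S)$ be the completion of $\Gamma_c^\infty(S)$ in the norm $(\sum_{j=0}^k\|D^ju\|_{L^2}^2)^{1/2}$, and let $W^k_D(S_C)$ consist of the restrictions of its elements to $C$. The restriction $D_C$ of $D$ to $C$ is given the domains
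\[
\begin{split}
W^1_D(S_C^+;P)&:=\{u\in W^1_D(S_C^+);\ P(u|_N)=0\},\\
W^1_D(S_C^-;1-P)&:=\{v\in W^1_D(S_C^-);\ (1-P)(v|_N)=0\}.
\end{split}
\]
The hypotheses of \cite{HW21a} are the following.
\begin{itemize}
\item[(H1)] The operators $D_C^+\colon W^1_D(S_C^+;P)\to L^2(S_C^-)$ and $D_C^-\colon W^1_D(S_C^-;1-P)\to L^2(S_C^+)$ are invertible.
\item[(H2)] The operator $D_C^-D_C^+$ is self-adjoint on
\[
\{u\in W^2_D(S_C^+);\ P(u|_N)=0,\ (1-P)(D_C^+u|_N)=0\},
\]
and the same holds with $+$ and $-$, and $P$ and $1-P$, interchanged.
\end{itemize}

Let $e_P^{-sD_C^-D_C^+}$ be the heat operator defined by (H2). The kernel $\lambda_s$ of $e_P^{-sD_C^-D_C^+}D_C^-$ will be seen to be smooth on $C\times C$. It takes values in $\Hom(S^-,S^+)$. We pass to the density $dn\,dx$ and identify $S^+$ with $S^-$ via $-\sigma$, which turns it into
\begin{equation}\label{eq lambda P}
\lambda_s^P(n,x;n',x'):=-e^{p\varphi(x')}\lambda_s(n,x;n',x')\,\sigma.
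\end{equation}
For $a>0$, the \emph{contribution from infinity} is
\begin{equation}\label{eq A}
A_g(D_C,a):=-f_1(a)\int_0^\infty\!\int_N\tr\bigl(g\lambda_s^P(g^{-1}n,a;n,a)\bigr)\,dn\,ds.
\end{equation}
Here and below, as in \cite{HW21a}, $\int_0^\infty$ means $\lim_{t\downarrow0}\int_t^\infty$.

\begin{theorem}[Hochs--Wang; Theorem 2.2 in \cite{HW21a}]\label{thm HW}
Under these hypotheses, \eqref{eq A} converges for every $a>0$, and
\[
\ind_G(D)(g)=\int_{Z^g\cup(N^g\times(0,a])}\AS_g(D)+A_g(D_C,a).
\]
\end{theorem}

\begin{remark}\label{rem sign}
The statement in \cite{HW21a} leaves the density and the identification $S^+\cong S^-$ implicit. The number \eqref{eq A} depends on both, and \eqref{eq lambda P} is the reading under which the formula holds as printed there. The density $dn\,dx$ is the one used in Subsection 4.5 of \cite{HW21a}. If one identifies $S^+$ with $S^-$ via $+\sigma$, as in Subsection 5.2 of \cite{HW21a}, then the minus sign in \eqref{eq A} has to be deleted. Corollary \ref{cor APS} checks our sign against \cite{APS1}. We do not need the condition on $\sigma^2$ imposed in \cite{HW21a}.
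\end{remark}

\subsection{Arbitrary ends}

The proof is clearest in the general setting of Subsection \ref{sec setting}, to which we now return.

\begin{definition}
A \emph{realisation} of $D$ on an open set $U\subset M$ is a self-adjoint operator $T$ on $L^2(S|_U)$ that extends $D|_{\Gamma_c^\infty(S|_U)}$. It is \emph{odd} if it anticommutes with the grading operator, and \emph{invertible} if it has a bounded inverse.
\end{definition}

By symmetry of $T$, we have $Tu=Du$ as distributions on $U$, for all $u$ in the domain of $T$.

Let $\Omega\subset M$ be a compact, $G$-invariant domain with smooth boundary $Y$, whose interior contains $Z$. Let $\nu$ be its outward unit normal, and $dy$ the Riemannian density on $Y$. If $K$ is an operator from odd to even sections whose kernel is smooth on $C\times C$, then its \emph{flux} through $Y$ is
\[
\Phi(K):=\int_Y\tr\bigl(gK(g^{-1}y,y)c(\nu)\bigr)\,dy.
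\]

\begin{theorem}\label{thm general}
Let $T$ be an odd, invertible realisation of $D$ on $C$, and let $\lambda_s$ be the restriction of $Te^{-sT^2}$ to odd sections. Then $\lambda_s$ has a smooth kernel, the integral of $\Phi(\lambda_s)$ over $s\in(0,\infty)$ converges, and
\[
\ind_G(D)(g)=\int_{\Omega^g}\AS_g(D)+\int_0^\infty\Phi(\lambda_s)\,ds.
\]
\end{theorem}

Theorems \ref{thm HW} and \ref{thm general} are proved in Subsection \ref{sec proofs}.

\subsection{Special cases}

The first special case is the equivariant relative index theorem. For warped product ends, this is Corollary 2.5 in \cite{HW21a}.

\begin{corollary}\label{cor GL}
Consider two sets of data $(M_j,S_j,D_j,Z_j,\Omega_j)$ as above, $j=1,2$. If an equivariant isometry $M_1\setminus Z_1\to M_2\setminus Z_2$ preserves all structure and maps $\Omega_1\setminus Z_1$ onto $\Omega_2\setminus Z_2$, then
\[
\ind_G(D_1)(g)-\ind_G(D_2)(g)=\int_{Z_1^g}\AS_g(D_1)-\int_{Z_2^g}\AS_g(D_2).
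\]
\end{corollary}

For the second, suppose that $C=N\times(0,\infty)$ has a product metric, and that $D=\sigma(\frac{\partial}{\partial x}+D_N)$ on $C$, with $D_N$ invertible. The boundary operator in \cite{APS1} is defined using the inward coordinate $-x$ of $Z$, so it is $B:=-D_N^+$.

\begin{corollary}[Donnelly--APS]\label{cor APS}
The integral
\[
\eta_g(B):=\frac{1}{\sqrt{\pi}}\int_0^\infty\Tr\bigl(gBe^{-sB^2}\bigr)\frac{ds}{\sqrt{s}}
\]
converges, and
\[
\ind_G(D)(g)=\int_{Z^g}\AS_g(D)-\frac12\eta_g(B).
\]
\end{corollary}

Corollary 2.6 in \cite{HW21a} has $D_N^+$ in place of $B$; this is the sign discussed in Remark \ref{rem sign}. Both corollaries are proved in Section \ref{sec special}.

\section{Smooth kernels}

This section contains the standard local facts that we need. Convergence in $C^\infty$ means uniform convergence of all derivatives on compact sets. For an operator $K$ with a smooth kernel, acting on sections of $S^+$ or of $S^-$ over an invariant open set, we write
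\[
\tr_g(K)(m):=\tr\bigl(gK(g^{-1}m,m)\bigr).
\]
This is the fibrewise trace of the kernel of $gK$ on the diagonal. For an even operator $K=K^+\oplus K^-$, we put $\str_g(K):=\tr_g(K^+)-\tr_g(K^-)$.

\subsection{Heat kernels for large and small times}

\begin{lemma}\label{lem large}
Let $T$ be a realisation of $D$ on $U$. Then $e^{-sT^2}$ and $Te^{-sT^2}$ have smooth kernels, which depend continuously on $s>0$ in $C^\infty(U\times U)$. If the nonzero spectrum of $T$ is bounded away from zero, then the kernel of $Te^{-sT^2}$ decays exponentially in $C^\infty(U\times U)$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Given $l$, the operator $R:=(1+T^2)^{-k}$ is continuous from $L^2$ to $C^l$ for large $k$, by interior elliptic estimates and the Sobolev embedding theorem. For a Schwartz function $f$, write $f(T)=R\bigl((1+T^2)^{2k}f(T)\bigr)R^*$. This shows that $f(T)$ has a smooth kernel, and that each $C^\infty$-seminorm of this kernel is at most a constant times
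\[
\sup_{\tau\in\spec(T)}(1+\tau^2)^{2k}|f(\tau)|,
\]
for some $k$. Apply this to $e^{-s\tau^2}$ and $\tau e^{-s\tau^2}$.
\end{proof}

The principle of not feeling the boundary holds for all realisations, whether or not the boundary condition is local. We use a known argument, given for scalar operators in Subsection 3.2.1 of \cite{CHT}. It relies on hypoellipticity of heat operators (see e.g.\ \cite{Hormander}): if $H$ is a second order differential operator on a vector bundle, with positive scalar principal symbol, then every distributional solution of $(\frac{\partial}{\partial s}+H)k=0$ on an open set is smooth.

\begin{lemma}\label{lem small}
Let $T_1$ and $T_2$ be realisations of Dirac operators on two manifolds with a common open subset $U$, on which all structure agrees. Then the kernels of $e^{-sT_1^2}-e^{-sT_2^2}$ and $T_1e^{-sT_1^2}-T_2e^{-sT_2^2}$ tend to zero in $C^\infty(U\times U)$ as $s\downarrow0$.
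\end{lemma}

\begin{proof}
Let $E_s$ be the difference of the compressions of $e^{-sT_1^2}$ and $e^{-sT_2^2}$ to $L^2(S|_U)$ if $s\geq0$, and let $E_s:=0$ if $s<0$. Because $E_0=0$, we have
\[
\frac{d}{ds}(E_su,v)_{L^2}=-(E_sD^2u,v)_{L^2}=-(E_su,D^2v)_{L^2}
\]
for all $u,v\in\Gamma_c^\infty(S|_U)$ and all $s\in\R$, including $s=0$. So the kernel $E_s(m,m')$, as a distribution on $\R\times U\times U$, is annihilated by $\frac{\partial}{\partial s}+\frac12(D^2_m+(D^2)^{\top}_{m'})$, where $\top$ denotes the transpose. Hence it is smooth. It vanishes for $s\leq0$, which gives the first claim. For the second, apply $D$ in the variable $m$.
\end{proof}

\subsection{The local index theorem on a domain}

On a closed manifold, there is a uniform asymptotic expansion
\begin{equation}\label{eq expansion}
e^{-tD^2}(m,m')\sim(4\pi t)^{-p/2}e^{-d(m,m')^2/4t}\sum_{j\geq0}t^j\Theta_j(m,m')
\end{equation}
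as $t\downarrow0$, with $\Theta_j$ smooth and supported near the diagonal. Furthermore, for all $\psi\in C_c^\infty(M)$,
\begin{equation}\label{eq local}
\lim_{t\downarrow0}\int_M\psi\str_g(e^{-tD^2})\,dm=\int_{M^g}\psi\AS_g(D).
\end{equation}
See Theorems 2.30, 6.11 and 6.16 in \cite{BGV}. By Lemma \ref{lem small}, both statements hold on compact subsets of our manifold $M$. Indeed, such a subset has an invariant neighbourhood that embeds, with all its structure, in a closed $G$-manifold: take a larger invariant domain, make the structure a product near its boundary, and form the double.

We need \eqref{eq local} with $\psi$ replaced by the indicator function of $\Omega$.

\begin{lemma}\label{lem local}
We have
\[
\lim_{t\downarrow0}\int_\Omega\str_g(e^{-tD^2})\,dm=\int_{\Omega^g}\AS_g(D).
\]
\end{lemma}

\begin{proof}
The signed distance $r$ to $Y$ defines a collar $Y\times[-\varepsilon,\varepsilon]$, on which $g$ acts through the first factor. Let $h_t(r)$ be the integral of $\str_g(e^{-tD^2})$ over $Y\times\{r\}$. The function $y\mapsto d((g^{-1}y,r),(y,r))^2$ vanishes exactly on $Y^g$. Its Hessian there, $v\mapsto2\|g^{-1}v-v\|^2$, is positive definite normal to $Y^g$. So by \eqref{eq expansion} and Laplace's method,
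\[
h_t(r)=\sum_{k=1}^{p}t^{-k/2}\alpha_k(r)+O(1)
\]
as $t\downarrow0$, uniformly in $r$, for continuous functions $\alpha_k$. By \eqref{eq local}, $\int\psi(r)h_t(r)\,dr$ stays bounded for each $\psi\in C_c^\infty(-\varepsilon,\varepsilon)$. Hence all $\alpha_k$ vanish, and $h_t=O(1)$.

Now take $\psi\colon M\to[0,1]$ in \eqref{eq local} equal to $1$ on $\Omega$, and supported within distance $\delta<\varepsilon$ of $\Omega$. Replacing $\psi$ by the indicator function of $\Omega$ changes both integrals by $O(\delta)$, uniformly for small $t$. Let $\delta\downarrow0$.
\end{proof}

\subsection{A divergence formula}

Let $K$ be an operator from odd to even sections over an invariant open set, with a smooth kernel. Define a complex vector field $X_K$ on this set by
\[
\xi(X_K)=\tr_g(Kc(\xi))
\]
for one-forms $\xi$. If the set contains $C$, then $\Phi(K)$ is the flux of $X_K$ out of $\Omega$.

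\begin{lemma}\label{lem div}
We have $\Div(X_K)=\tr_g(D^+K)-\tr_g(KD^+)$.
\end{lemma}

\begin{proof}
Put $L:=gK$, and let $\nabla^{(1)}$ and $\nabla^{(2)}$ be the covariant derivatives of its kernel in the two variables. Choose a local orthonormal frame $(e_j)$ whose covariant derivatives vanish at a given point $m$. Since $\nabla$ is a Clifford connection,
\[
\Div(X_K)(m)=\sum_j\tr\bigl(c(e_j)(\nabla^{(1)}_{e_j}L)(m,m)\bigr)+\sum_j\tr\bigl((\nabla^{(2)}_{e_j}L)(m,m)c(e_j)\bigr).
\]
Now $\sum_jc(e_j)\nabla^{(1)}_{e_j}L$ is the kernel of $D^+L=gD^+K$. And by integration by parts, $\sum_j(\nabla^{(2)}_{e_j}L)c(e_j)$ is the kernel of $-LD^+=-gKD^+$.
\end{proof}

\section{The contribution from infinity}

Let $\Pi$ be the orthogonal projection onto $\ker(D)$. This is a finite-dimensional space of smooth $L^2$-sections, so $\str_g(\Pi)$ is integrable, and
\begin{equation}\label{eq index Pi}
\ind_G(D)(g)=\int_\Omega\str_g(\Pi)\,dm+\int_{M\setminus\Omega}\str_g(\Pi)\,dm.
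\end{equation}
We compute the two terms separately.

Let $Q$ be the bounded operator that is zero on $\ker(D)$ and inverts $D$ on $\ker(D)^\perp$. Then $DQ=1-\Pi$, and $QD=1-\Pi$ on the domain of $D$. Let $T$ and $\lambda_s$ be as in Theorem \ref{thm general}, and let $\mu_s$ be the restriction of $De^{-sD^2}$ to odd sections. By the spectral theorem, for all $t\geq0$,
\begin{equation}\label{eq spectral}
\int_t^\infty\mu_s\,ds=Qe^{-tD^2}\qquad\text{and}\qquad\int_t^\infty\lambda_s\,ds=T^{-1}e^{-tT^2}
\end{equation}
on odd sections, with convergence in operator norm. If $t>0$, then the integrals of the kernels converge in $C^\infty$, by Lemma \ref{lem large}.

\subsection{Inside the hypersurface}

\begin{proposition}\label{prop inside}
For all $t>0$,
\[
\int_\Omega\str_g(\Pi)\,dm=\int_\Omega\str_g(e^{-tD^2})\,dm+\int_t^\infty\Phi(\mu_s)\,ds.
\]
\end{proposition}

\begin{proof}
Let $K:=\int_t^\infty\mu_s\,ds$. By \eqref{eq spectral}, $KD^+$ and $D^+K$ are the restrictions of $e^{-tD^2}-\Pi$ to even and odd sections, respectively. So by Lemma \ref{lem div},
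\[
\Div(X_K)=\str_g(\Pi)-\str_g(e^{-tD^2}).
\]
Integrate this over $\Omega$.
\end{proof}

\subsection{Outside the hypersurface}

\begin{proposition}\label{prop outside}
The function $s\mapsto\Phi(\lambda_s-\mu_s)$ is integrable on $(0,\infty)$, and
\[
\int_{M\setminus\Omega}\str_g(\Pi)\,dm=\int_0^\infty\Phi(\lambda_s-\mu_s)\,ds.
\]
\end{proposition}

\begin{proof}
We extend sections on $C$ by zero, and consider the bounded operator
\[
K\colon L^2(S_C^-)\to L^2(S_C^+),\qquad Kv:=(Qv)|_C-T^{-1}v.
\]
By \eqref{eq spectral}, its kernel is $\int_0^\infty(\mu_s-\lambda_s)\,ds$. By Lemmas \ref{lem large} and \ref{lem small}, this integral converges absolutely in $C^\infty(C\times C)$. So $K$ has a smooth kernel, the first claim holds, and the right hand side of the second is $-\Phi(K)$.

For $v\in L^2(S_C^-)$ and $u\in\Gamma_c^\infty(S_C^+)$, we have
\begin{equation}\label{eq DK}
D^+Kv=-\Pi v\qquad\text{and}\qquad KD^+u=-\Pi u
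\end{equation}
on $C$. Hence $\Div(X_K)=\str_g(\Pi)$ on $C$, by Lemma \ref{lem div}. If $\rho\in C_c^\infty(M)$ equals $1$ near $\Omega$, then the divergence theorem for $\rho X_K$ gives
\begin{equation}\label{eq rho}
\int_{M\setminus\Omega}\rho\str_g(\Pi)\,dm=-\Phi(K)-\int_{M\setminus\Omega}\tr_g(Kc(d\rho))\,dm.
\end{equation}

To bound the last term, let $\chi\in C^\infty(M)$ be $0$ near $Z$ and $1$ outside $\Omega$. We claim that $\chi K$ is trace class. For $v\in L^2(S_C^-)$, the section $Kv$ is smooth on $C$, by \eqref{eq DK} and elliptic regularity. And
\[
D(\chi Kv)=c(d\chi)Kv-\chi\Pi v\in L^2(S),
\]
so $\chi Kv$ is in the domain of $D$. Applying $Q$, we obtain
\begin{equation}\label{eq chi K}
\chi K=\Pi\chi K-Q\chi\Pi+Qc(d\chi)K.
\end{equation}
The first two terms have finite rank. The operator $c(d\chi)K$ maps $L^2(S_C^-)$ to smooth sections supported in a fixed compact set. By the closed graph theorem, it is bounded into every Sobolev space $H^k$ of sections supported in this set. For $k>p$, the inclusion of that space into $L^2(S)$ is trace class. So the last term in \eqref{eq chi K} is trace class too, and the claim follows.

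The set $M\setminus\Omega$ is invariant and contains the support of $d\rho$, and $\chi=1$ on it. So the last integral in \eqref{eq rho} equals $\Tr(g\chi Kc(d\rho))$, and its absolute value is at most $\|\chi K\|_1\|d\rho\|_\infty$, where $\|\cdot\|_1$ is the trace norm. Since $M$ is complete, there are functions $\rho_j$ as above, with values in $[0,1]$, such that $\rho_j\to1$ pointwise and $\|d\rho_j\|_\infty\to0$. Take $\rho=\rho_j$ in \eqref{eq rho}, and use dominated convergence on the left hand side.
\end{proof}

\subsection{Proofs of the index theorems}\label{sec proofs}

\begin{proof}[Proof of Theorem \ref{thm general}]
The kernel $\lambda_s$ is smooth by Lemma \ref{lem large}. By \eqref{eq index Pi} and Propositions \ref{prop inside} and \ref{prop outside}, we have for all $t>0$,
\[
\ind_G(D)(g)=\int_\Omega\str_g(e^{-tD^2})\,dm+\int_t^\infty\Phi(\lambda_s)\,ds+\int_0^t\Phi(\lambda_s-\mu_s)\,ds.
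\]
As $t\downarrow0$, the third term on the right tends to zero, and the first tends to $\int_{\Omega^g}\AS_g(D)$ by Lemma \ref{lem local}. So the second term converges, with the stated limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm HW}]
Let $T$ be the odd operator $D_C$ on the domain
\[
W^1_D(S_C^+;P)\oplus W^1_D(S_C^-;1-P).
\]
By \eqref{eq D on C}, we have $c(dx)=[D,x]=f_1\sigma$. So the unit normal to $N\times\{x\}$ acts by $e^{\varphi(x)}f_1(x)\sigma$, and, by continuity, the unit normal to $N$ acts by a constant multiple of $\sigma$. Green's formula extends by density to $W^1_D(S_C)$. For even $u$ and odd $v$ in the domain of $T$, it shows that $(Du,v)_{L^2}-(u,Dv)_{L^2}$ is a multiple of $(\sigma u|_N,v|_N)_{L^2}$. This is zero, because $\sigma u|_N$ lies in the kernel of $P$ and $v|_N$ lies in its image.

So $T$ is symmetric. It is bijective by (H1), and therefore self-adjoint, with a bounded inverse. On even sections, the self-adjoint operator $T^2$ extends the self-adjoint operator $D_C^-D_C^+$ of (H2), so these two are equal. Hence the kernels called $\lambda_s$ in Subsection \ref{sec HW} and in Theorem \ref{thm general} coincide.

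Take $\Omega:=Z\cup(N\times(0,a])$. On $Y=N\times\{a\}$, we have $c(\nu)=e^{\varphi(a)}f_1(a)\sigma$ and $dy=e^{(p-1)\varphi(a)}dn$. So by \eqref{eq lambda P},
\[
\Phi(\lambda_s)=-f_1(a)\int_N\tr\bigl(g\lambda_s^P(g^{-1}n,a;n,a)\bigr)\,dn,
\]
and Theorem \ref{thm general} gives the result.
\end{proof}

\section{The Gromov--Lawson and Donnelly--APS index theorems}\label{sec special}

\subsection{The relative index theorem}

Theorem \ref{thm general} applies to every Dirac operator satisfying \eqref{eq inv}, by a graded version of a classical extension result of Calkin \cite{Calkin}.

\begin{lemma}\label{lem exists}
There is an odd, invertible realisation of $D$ on $C$.
\end{lemma}

\begin{proof}
Let $T_0$ be the closure of $D|_{\Gamma_c^\infty(S_C)}$. By \eqref{eq inv}, its image is closed. Let $E$ be the orthogonal projection onto this image. Then $L:=T_0^{-1}E$ is bounded and odd. Since $T_0$ is symmetric and $(ELu,v)_{L^2}=(Lu,T_0Lv)_{L^2}$, the operator $EL$ is self-adjoint. So
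\[
R:=L+L^*(1-E)=L+L^*-EL
\]
is bounded, odd and self-adjoint, and $RT_0u=u$ for all $u$ in the domain of $T_0$. In particular, $R$ has dense image, so it is injective. Take $T:=R^{-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor GL}]
Apply Theorem \ref{thm general} to $D_1$ and $D_2$, with the same realisation from Lemma \ref{lem exists} on the common end. The flux terms agree, and so do the integrals over $\Omega_j^g\setminus Z_j^g$.
\end{proof}

\subsection{Cylindrical ends}

\begin{proof}[Proof of Corollary \ref{cor APS}]
Let $J$ be the positive part of $\spec(D_N^+)$. Then (H1) and (H2) hold; see Propositions 2.5 and 2.12 in \cite{APS1}. Let $T$ and $\Omega$ be as in the proof of Theorem \ref{thm HW}. Now $\sigma=c(dx)$ satisfies $\sigma^2=-1$, and it anticommutes with $D_N$ because $D$ is symmetric. So the operator $\hat D:=\sigma(\frac{\partial}{\partial x}+D_N)$ on $N\times\R$ has square $-\frac{\partial^2}{\partial x^2}+D_N^2$, and is invertible. Let $\hat\mu_s$ be the restriction of $\hat De^{-s\hat D^2}$ to odd sections.

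Let $v\in L^2(S_C^-)$, and $u:=\hat D^{-1}v$. For $x<0$, the section $u$ is a square-integrable solution of $(\frac{\partial}{\partial x}+D_N^+)u=0$, so it has no components in the positive eigenspaces of $D_N^+$ there. Hence $P(u|_N)=0$, and $u|_C=T^{-1}v$. As at the start of the proof of Proposition \ref{prop outside}, it follows that $\int_0^\infty(\hat\mu_s-\lambda_s)\,ds=0$ in $C^\infty(C\times C)$. So $\lambda_s$ may be replaced by $\hat\mu_s$ in Theorem \ref{thm general}.

On even sections, $\hat\mu_s\sigma=-(\frac{\partial}{\partial x}+B)e^{s\partial^2/\partial x^2}e^{-sB^2}$. On the diagonal, the heat kernel of $\R$ equals $(4\pi s)^{-1/2}$, and its first derivative vanishes. Therefore
\[
\Phi(\hat\mu_s)=-\frac{1}{\sqrt{4\pi s}}\Tr\bigl(gBe^{-sB^2}\bigr).
\]
So $\eta_g(B)$ converges, and $A_g(D_C,a)=-\frac12\eta_g(B)$ for all $a>0$. Let $a\downarrow0$ in Theorem \ref{thm HW}.
\end{proof}

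\end{document}
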